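\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Riem}{\mathsf{R}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Ric}{\mathsf{Ric}}
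\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Bach}{\mathsf{B}}
\newcommand{\Cot}{\mathsf{Y}}
\newcommand{\Ob}{\mathsf{O}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Perturbed Fefferman spaces without algebraic speciality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Lorentzian manifold of dimension $n\geq4$ with a twisting non-shearing congruence of null geodesics. We prove that if the Riemann, Cotton and Bach tensors have no components of top boost weight along the congruence, then the conformal structure is locally a perturbed Fefferman space whose perturbation has a finite Fourier expansion. We determine all such metrics explicitly. This extends a theorem of Taghavi-Chabert, which requires $n=4$ and an algebraically special Weyl tensor.

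In dimension four we obtain a stronger statement that involves no choice of metric. It applies to a Bach-flat structure whose congruence is a simple principal null direction.

We also show that the Bach tensor cannot be replaced by the Fefferman--Graham obstruction tensor. In every even dimension $n\geq6$ there are algebraically special, obstruction-flat metrics with such a congruence that are not perturbed Fefferman spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The null geodesics that make up the fibres of Fefferman's bundle over a CR manifold \cite{Fefferman,Lee} are circles. They form a twisting non-shearing congruence. For a general congruence of this kind there is no circle in sight, since the metric may vary arbitrarily along each geodesic. However, Lewandowski and Nurowski \cite{LN} found that in dimension four the Einstein equations, even with pure radiation, make the conformal metric a trigonometric polynomial along the geodesics. A circle bundle therefore emerges from the field equations; see also \cite{HLN}.

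Taghavi-Chabert \cite{TC1} described the resulting structures as \emph{perturbed Fefferman spaces}, and showed that two conformally invariant conditions are responsible for the periodicity. Let $k$ generate a twisting non-shearing congruence of null geodesics on a Lorentzian four-manifold. The main theorem of \cite{TC1} says that if the Weyl and Bach tensors satisfy
\begin{equation}\label{eq:TC}
\Weyl(k,v,k,\cdot)=0\quad\text{for all }v\perp k,\qquad \Bach(k,k)=0,
\end{equation}
then the conformal structure is locally that of a perturbed Fefferman space. The first condition makes $k$ a repeated principal null direction. In higher dimensions, Einstein metrics satisfying it were determined in \cite{TC22}. Perturbed Fefferman spaces in these dimensions are studied in \cite{TC2}, where they are obtained from a stronger degeneracy of the Weyl tensor or from a subsystem of the Einstein equations.

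Our purpose is to remove two restrictions from the theorem of \cite{TC1}:
\begin{enumerate}
\item that the dimension be four;
\item that the Weyl tensor be algebraically special.
\end{enumerate}

The article is arranged as follows. Section \ref{sec:conf} fixes the setting. There, a \emph{scale} is a metric in the conformal class that is allowed to have a conformal infinity, and `locally' means on a neighbourhood of a whole geodesic. Section \ref{sec:curv} computes the curvature components that we need. In Section \ref{sec:int} we integrate the resulting equations and prove our main result, in which $\Cot$ denotes the Cotton tensor.

\begin{thmA}
Let $(\tM,\cc)$ be a Lorentzian conformal manifold of dimension $n\geq4$ with a twisting non-shearing congruence of null geodesics generated by $k$. Suppose that the metric of some scale satisfies
\begin{equation}\label{eq:hyp}
\Riem(k,v,k,v)=0,\qquad \Cot(k,k,v)=0,\qquad \Bach(k,k)=0\qquad\text{for all }v\perp k.
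\end{equation}
Then $n$ is even, and $(\tM,\cc)$ is locally conformally isometric to a perturbed Fefferman space over a partially integrable almost CR manifold. The perturbation is a trigonometric polynomial of degree at most $2n$ along the fibres.
\end{thmA}

The three conditions say that the components of boost weight two of the three tensors vanish. In dimension four, \eqref{eq:TC} implies \eqref{eq:hyp} for a suitable scale, so Theorem A contains the theorem of \cite{TC1}. Theorem \ref{thm:main} also gives the converse. It lists all solutions of \eqref{eq:hyp} in terms of free data on an arbitrary base, and generic data give $\Weyl(k,v,k,\cdot)\neq0$. The Bach condition is a fourth-order equation along each geodesic, with a source that is quadratic in the other components of the metric. The main point is that this source never produces a secular term.

Section \ref{sec:four} goes further in dimension four. There the congruence has a canonical generator $k$, and $\Weyl(k,v,k,\cdot)=w(v)\,g(k,\cdot)$ defines a conformally invariant section $w$ of the dual of the screen bundle, which is a complex line bundle. The first condition in \eqref{eq:TC} is $w=0$.

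\begin{thmB}
Let $n=4$. If $(\Lie_k-4\i)(\Lie_k-6\i)w=0$ and $\Bach(k,k)=0$, then the conclusion of Theorem A holds.
\end{thmB}

Example \ref{exa:Bach} is a Bach-flat metric with $w\neq0$ to which Theorem B applies. We do not know whether the hypothesis on $w$ can be dropped when the whole Bach tensor vanishes.

For $n>4$ the Bach tensor depends on the scale. Its conformally invariant counterpart is the Fefferman--Graham obstruction tensor, and the idea of using that tensor here comes from the conjecture in \cite[Section 5]{TC2}. In Section \ref{sec:obs} we show that this substitution fails, even if the whole obstruction tensor is assumed to vanish.

\begin{thmC}
In every even dimension $n\geq6$ there is a real-analytic Lorentzian metric with vanishing obstruction tensor, and with a twisting non-shearing congruence of null geodesics satisfying $\Weyl(k,v_1,v_2,v_3)=0$ for all $v_1,v_2,v_3\perp k$, that is not locally conformally isometric to a perturbed Fefferman space.
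\end{thmC}

Two computations are deferred to the appendices.

\section{Conformal geometry}\label{sec:conf}

\subsection{Preliminaries}
All objects are smooth, and we put
\[ r:=n-2. \]
Our curvature conventions are those of \cite{TC1}:
\begin{gather*}
2\nabla_{[a}\nabla_{b]}X_c=\Riem_{abcd}X^d,\qquad
\Riem_{abcd}=\Weyl_{abcd}+g_{ac}\Rho_{bd}-g_{ad}\Rho_{bc}-g_{bc}\Rho_{ad}+g_{bd}\Rho_{ac},\\
\Ric=r\Rho+(\tr\Rho)g,\qquad \Cot_{abc}=2\nabla_{[b}\Rho_{c]a},\qquad
\Bach_{ab}=-\nabla^c\Cot_{abc}+\Rho^{cd}\Weyl_{acbd}.
\end{gather*}
If $\wh g=\sigma^{-2}g$ and $\Upsilon=-\sigma^{-1}\d\sigma$, then
\begin{equation}\label{eq:conf}
\wh\Rho_{ab}=\Rho_{ab}+\sigma^{-1}\nabla_a\nabla_b\sigma-\tfrac12|\Upsilon|^2g_{ab},\qquad
\wh\Cot_{abc}=\Cot_{abc}+\Upsilon^d\Weyl_{dabc}.
\end{equation}

\subsection{Twisting non-shearing congruences of null geodesics}
Let $K$ be a null line distribution on $(\tM,\cc)$. We assume, as we may near any point, that its integral curves are the fibres of a submersion $\tM\to\M$ and are diffeomorphic to intervals. We shrink $\M$ freely, but never the fibres. Pullbacks from $\M$ are called \emph{basic}.

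The congruence is \emph{geodesic and non-shearing} when $K^\perp/K$ descends, with its conformal structure, to a distribution $H\subset T\M$. Let $\kappa$ be a one-form on $\M$ with kernel $H$, and put $\omega=\frac12\d\kappa$, so that $\omega_{ab}=\nabla_{[a}\kappa_{b]}$. The congruence is \emph{twisting} when $\omega|_H$ is nowhere zero.

Choose a metric $h$ in the conformal class on $H$, and define $J$ by $\omega(u,v)=h(Ju,v)$. Let $g\in\cc$ be the metric inducing $h$ on $K^\perp/K$, and let $k$ be the vector field with $g(k,\cdot)=\kappa$. Then
\[ \nabla\kappa=\omega+S,\qquad S:=\tfrac12\Lie_kg. \]
Since $\kappa$ and $h$ are basic, $\omega(k,\cdot)=S(k,\cdot)=0$, and $S$ vanishes on $K^\perp\times K^\perp$. The Ricci identity and $\d\omega=0$ give
\begin{equation}\label{eq:Rk}
\Riem(k,X,Y,Z)=(\nabla_X\omega)(Y,Z)-(\nabla_YS)(X,Z)+(\nabla_ZS)(X,Y).
\end{equation}

The two lemmata of this section are known \cite{OPP,TC22,TC2}. We include their short proofs.

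\begin{lem}\label{lem:J}
We have $\Weyl(k,v,k,v)=0$ for all $v\perp k$ if and only if $h$ can be rescaled so that $J^2=-1$. In that case $n=2m+2$ is even and $\Rho(k,k)=1$.
\end{lem}

\begin{proof}
For $u,v\perp k$, formula \eqref{eq:Rk} gives $\Riem(k,u,k,v)=-\omega(\nabla_uk,v)=h(Ju,Jv)$. The trace-free part of this form is $\Weyl(k,u,k,v)$. It vanishes exactly when $J^2$ is a multiple of the identity. The multiple is negative because $J$ is skew and non-zero.
\end{proof}

The condition is automatic when $n=4$. From now on we assume it and normalise $J^2=-1$. Then $(H,J)$ is a strictly pseudoconvex, partially integrable almost CR structure, and $h$ is the Levi metric of the contact form $\theta=\frac12\kappa$. Multiplying $\kappa$ by a positive basic function multiplies $h$ and $g$ by the same function. So $k$ is determined up to sign by $\cc$ and $K$.

Choose a fibre coordinate $\phi$ with $k=\partial_\phi$, and denote $\partial_\phi$ by a dot. Extend $h$ and the sections of $H^*$ by zero on the Reeb field of $\kappa$. Then
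\begin{equation}\label{eq:g}
g=2\kappa\odot\lambda+h,\qquad \lambda=\d\phi+\beta+\tfrac12f\kappa,
\end{equation}
where $f$ is a function on $\tM$ and $\beta$ is a section of $H^*$ depending on $\phi$. Conversely, over any such almost CR manifold, any $\beta$ and $f$ define a twisting non-shearing congruence of null geodesics.

\begin{defn}
A \emph{scale} is a conformal density $\sigma$ of weight one that does not vanish identically on any fibre. Its \emph{metric} is $\sigma^{-2}g$, where $\sigma$ is trivialised by $g$. Curvature conditions on this metric are imposed off the zero set of $\sigma$.
\end{defn}

Every metric in $\cc$ is the metric of a scale.

\begin{lem}\label{lem:sec}
The metric $\wh g$ of a scale satisfies $\wh\Rho(k,k)=0$ if and only if $\kappa$ and $\phi$ can be chosen so that $\wh g=\sec^2\phi\cdot g$.
\end{lem}

\begin{proof}
By \eqref{eq:conf} the condition is $\ddot\sigma+\sigma=0$ where $\sigma\neq0$. This equation then holds everywhere, by continuity and because it is trivial in the interior of the zero set. So $\sigma=A\cos(\phi-\phi_0)$ with $A>0$ and $\phi_0$ basic. Replace $\kappa$ by $A^{-2}\kappa$ and $\phi$ by $\phi-\phi_0$.
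\end{proof}

\subsection{Perturbed Fefferman spaces}
The Fefferman space of $(\M,H,J)$ is a circle bundle over $\M$; see \cite{Lee}, and \cite{Leitner,TC2} for the non-involutive case. We use only that, in a local trivialisation with fibre coordinate $\phi\in\R/2\pi\Z$, its metric has the form $4\theta\odot(\d\phi+\gamma)+h$ with $\gamma$ basic. A \emph{perturbed Fefferman space} \cite{TC1,TC2} is obtained by adding $4\theta\odot\xi$, where $\xi$ is a one-form on the circle bundle with $\xi(\partial_\phi)=0$.

We say that $(\tM,\cc)$ is \emph{locally conformally isometric} to such a space if each point of $\M$ has a neighbourhood whose full preimage in $\tM$ maps to one by a conformal local diffeomorphism taking fibres to fibres. Suppose that $\beta$ and $f$ are trigonometric polynomials in $\phi$. Then reduction of $\phi$ modulo $2\pi$ is such a map, with
\begin{equation}\label{eq:xi}
\xi=\beta+\tfrac12f\kappa-\gamma .
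\end{equation}

\section{Curvature along the congruence}\label{sec:curv}

\subsection{Notation}
Call a vector \emph{horizontal} if $\kappa$ and $\lambda$ annihilate it. Let $e_1,\dots,e_r$ be the horizontal lift of an orthonormal frame of $H$, and let $\ell$ be the null vector field with $g(\ell,\cdot)=\lambda$. Indices $i,j,l$ refer to this frame and are summed when repeated.

We regard $H^*$ as a complex vector bundle by setting
\[ (\i X)_j:=X(Je_j)=\omega_{jl}X_l . \]
The real product $X\cdot Y=X_jY_j$ then satisfies $(zX)\cdot Y=X\cdot(\bar zY)$ for complex numbers $z$.

For a $\phi$-dependent section $X$ of $H^*$, put $\dv X=(\nabla_{e_j}X)(e_j)$. Let $\delta X$ be its divergence on $\M$ at fixed $\phi$, taken with respect to $h$ and the volume form $\kappa\wedge\omega^m$. Thus $\delta$ commutes with $\partial_\phi$ and with real functions of $\phi$. Finally, put
\begin{gather*}
E=\dot\beta,\qquad V=(r-1)\dot E-(r-4)\i E,\qquad b=\tfrac r2f+\dv(\i\beta),\qquad p=\Rho(k,\ell),\\
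\eta_j=\Rho(k,e_j),\qquad w_j=\Weyl(k,e_j,k,\ell),\qquad t_i=\omega_{jl}\Weyl(k,e_i,e_j,e_l).
\end{gather*}
From \eqref{eq:g} we get $S=\kappa\odot(E+\frac12\dot f\kappa)$ and $[k,e_j]=-E_jk$. Hence $\nabla_kk=0$, $\nabla_ak^a=0$ and
\begin{equation}\label{eq:conn}
\nabla_{e_j}k=Je_j+\tfrac12E_jk,\quad \nabla_ke_j=Je_j-\tfrac12E_jk,\quad
\nabla_\ell k=\tfrac12E_je_j+\tfrac12\dot fk,\quad \nabla_k\ell=\tfrac12E_je_j .
\end{equation}
It follows that $\nabla^aX_a=\dv X-E\cdot X$. The volume form of $g$ is a constant multiple of $\d\phi\wedge\kappa\wedge\omega^m$, so we also have $\nabla^aX_a=\delta X-\partial_\phi(\beta\cdot X)$. Therefore
\begin{equation}\label{eq:div}
\dv X=\delta X-\beta\cdot\dot X .
\end{equation}

\subsection{The Riemann and Cotton tensors}
The curvature of \eqref{eq:g} is computed, in other notation, in \cite[Appendix A]{TC22}. The components below are derived directly in Appendix \ref{app:Riem}.

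\begin{lem}\label{lem:Riem}
We have $\omega_{ij}\nabla_iX_j=\dv(\i X)$ and $\omega_{ij}\nabla_i\lambda_j=b$. There is a basic function $s$, depending only on $\kappa$ and $h$, such that
\begin{gather*}
2r\eta=\dot E-4\i E,\qquad 2rw=-V,\qquad rt=\i\dot E-(r^2+r-4)E,\\
\Riem(k,\ell,k,\ell)=-\tfrac12\ddot f+\tfrac14|E|^2,\qquad
\omega_{ij}\Weyl(k,\ell,e_i,e_j)=-r\dot f-\dv(\i E),\\
\Ric(k,\ell)=b+\tfrac12\ddot f+\tfrac12\dv E-\tfrac12|E|^2,\qquad
\Ric(e_j,e_j)=s-4b+\dv E-\tfrac12|E|^2 .
\end{gather*}
\end{lem}

We need three parts of the Cotton tensor. These are the section $y=\Cot(k,k,\cdot)|_H$ of $H^*$, and the functions
\[ y_1=\Cot(k,k,\ell),\qquad y_2=\omega_{ij}\Cot(k,e_i,e_j). \]

\begin{lem}\label{lem:Cot}
For the metric $g$,
\begin{align*}
2ry&=\ddot E-3\i\dot E+(3r+4)E,\qquad y_1=\dot p+\dot f+\tfrac12E\cdot\eta,\\
y_2&=\ddot f+\tfrac1r\Big(4nb-2s+\dv(\i\dot E+nE)-(r+1)|E|^2-\tfrac12E\cdot\i\dot E\Big),
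\end{align*}
and
\begin{equation}\label{eq:divY}
k^ak^b\nabla^c\Cot_{abc}=\dot y_1+\tfrac32y_2+\dv y-\tfrac32E\cdot y .
\end{equation}
Formula \eqref{eq:divY} holds for any tensor with the algebraic symmetries of $\Cot$.
\end{lem}

\begin{proof}
We have $\Rho(k,\cdot)=\lambda+\eta+p\kappa$. By \eqref{eq:conn},
\[ (\nabla_k\Rho)(e_j,k)=(\dot\eta-\i\eta+\tfrac12E)_j,\qquad (\nabla_{e_j}\Rho)(k,k)=-(2\i\eta+E)_j. \]
So $y=\dot\eta+\i\eta+\frac32E$. Similarly, $(\nabla_k\Rho)(\ell,k)=\dot p-\frac12E\cdot\eta$ and $(\nabla_\ell\Rho)(k,k)=-E\cdot\eta-\dot f$, which gives $y_1$. Next,
\[ \tfrac12y_2=\omega_{ij}(\nabla_{e_i}\Rho)(e_j,k)=b+\dv(\i\eta)+rp-\Rho(e_j,e_j)-\tfrac12E\cdot\i\eta, \]
and $rp-\Rho(e_j,e_j)=\Ric(k,\ell)-\frac1r\Ric(e_j,e_j)$. Lemma \ref{lem:Riem} now gives $y$ and $y_2$.

For \eqref{eq:divY} we move the factors of $k$ inside the derivative, as in \cite[Appendix B]{TC1}. Since $\Cot(k,k,\cdot)=y+y_1\kappa$,
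\[ \nabla^c(k^ak^b\Cot_{abc})=\dot y_1+\dv y-E\cdot y. \]
The cyclic identity gives $\omega_{ij}\Cot(e_i,e_j,k)=-\frac12y_2$. Hence $(\nabla^ck^a)k^b\Cot_{abc}=-\frac12y_2+\frac12E\cdot y$, while $k^a(\nabla^ck^b)\Cot_{abc}=-y_2$.
\end{proof}

\subsection{The rescaled metric}
Let $\wh g=\sec^2\phi\cdot g$. Define $\wh\eta,\wh y,\wh y_1,\wh y_2$ from $\wh\Rho$ and $\wh\Cot$, using the same frame as before. Put
\[ T=\tan\phi,\qquad \G=\partial_\phi^2+rT\partial_\phi+2n . \]

\begin{lem}\label{lem:hat}
We have $2r\wh\eta=\e^{2\i\phi}\G(\e^{-2\i\phi}\beta)$ and
\begin{equation}\label{eq:yhat}
2r\wh y=\ddot E-3\i\dot E+(3r+4)E+TV=2r(\partial_\phi+\i-T)\wh\eta .
\end{equation}
If $\wh y=0$, then
\begin{gather}
\wh y_2=\G f+\tfrac1r\Big(-2s+\delta X-\beta\cdot L-(r+1)|E|^2-\tfrac12E\cdot\i\dot E\Big),\label{eq:y2}\\
2(r+1)\wh y_1=(\partial_\phi-T)\wh y_2-\wh\eta\cdot(\i\dot E-rE),\label{eq:Bianchi}\\
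-\sec^2\phi\;\wh\Bach(k,k)=\big(\partial_\phi+(r-3)T\big)\wh y_1+\tfrac32\wh y_2+\tfrac1r\wh\eta\cdot V,\label{eq:Bach}
\end{gather}
where $X=\i\dot E+(n+\i rT)E+4\i n\beta$ and $L=(r-1)\dot E+(r+4)\i E+r^2TE$.
\end{lem}

\begin{proof}
Here $\Upsilon=T\d\phi$, which is dual to $T(\ell-\beta_je_j-\frac12fk)$. By \eqref{eq:conf}, \eqref{eq:conn} and Lemma \ref{lem:Riem},
\[ \wh\eta=\eta+\beta+T(\tfrac12E-\i\beta),\qquad \wh y=y-Tw,\qquad
\wh y_2=y_2+T\big(r\dot f+\dv(\i E)+\beta\cdot t\big). \]
Together with $\dot T=1+T^2$, the first two equations give the formula for $\wh\eta$ and \eqref{eq:yhat}. By \eqref{eq:div}, the third gives \eqref{eq:y2} with
\[ L=\i\ddot E+(n+\i rT)\dot E+4\i nE-rTt. \]
When $\wh y=0$ we can eliminate $\ddot E$, and this gives the stated $L$.

For \eqref{eq:Bianchi} we use the Ricci identity in the form
\[ \sum\wh\nabla_e\wh\Cot_{abc}=\sum\Weyl_{eba}{}^d\,\wh\Rho_{cd}, \]
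where both sums are cyclic in $e,b,c$. Contract with $k^a$, evaluate on $(k,e_i,e_j)$, and contract with $\omega_{ij}$. Since $\wh\Rho(k,k)=0$ and $\Weyl(k,e_i,k,e_j)=0$, the right side becomes
\[ 2w\cdot\i\wh\eta+t\cdot\wh\eta=\wh\eta\cdot(\i\dot E-rE). \]
Let $\zeta$ be the two-form $\wh\Cot(k,\cdot,\cdot)$, so that $\zeta(k,\cdot)=\wh y_1\kappa$. In terms of $\nabla$, the left side is
\[ \omega_{ij}\,\d\zeta(k,e_i,e_j)-2\omega_{ij}\wh\Cot(\nabla_{e_i}k,e_j,k)-T\wh y_2 . \]
By Cartan's formula the first term is $\partial_\phi\wh y_2-2r\wh y_1$. The second is $-2\wh\Cot(e_j,e_j,k)$, which equals $-2\wh y_1$ because $\wh\Cot$ is trace-free. This proves \eqref{eq:Bianchi}.

Finally, the change of connection gives
\[ \sec^2\phi\;k^ak^b\,\wh g^{\,cd}\wh\nabla_d\wh\Cot_{abc}=k^ak^b\nabla^c\wh\Cot_{abc}+(n-5)T\wh y_1 . \]
The algebraic term of $\sec^2\phi\;\wh\Bach(k,k)$ is $2\wh\eta\cdot w$. So \eqref{eq:Bach} follows from \eqref{eq:divY} applied to $\wh\Cot$.
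\end{proof}

\section{Integration along the geodesics}\label{sec:int}

\subsection{Preliminary results}
All the solutions are built from the trigonometric polynomial
\[ \pp(\phi)=\sum_{j=1}^{m+1}j\binom{2m+2}{m+1+j}\e^{2\i j\phi}. \]
We also put $\K=\partial_\phi^2+(r-2)T\partial_\phi+3(r+1)$.

\begin{lem}\label{lem:ker}
On an interval where $\cos\phi\neq0$, the solutions of $\G a=0$ are spanned by $\pp$ and $\ol\pp$. The solutions of $\K(\cos\phi\cdot\G\psi)=0$ are spanned by $\pp$, $\dot\pp$ and their conjugates.
\end{lem}

\begin{proof}
We have
\[ \tfrac12\cos\phi\cdot\G\e^{2\i j\phi}=(m+1-j)(j+1)\e^{\i(2j+1)\phi}-(m+1+j)(j-1)\e^{\i(2j-1)\phi}. \]
So the sum $\G\pp$ telescopes to zero, and the first claim follows.

Suppose that $\G a=0$. Differentiation gives
\begin{equation}\label{eq:Gdot}
\G\dot a=-r\sec^2\phi\cdot\dot a .
\end{equation}
The function $c=\sec\phi\cdot\dot a$ satisfies $\dot c=(1-r)Tc-2n\sec\phi\cdot a$. Differentiating again and eliminating $a$ gives $\K c=0$. Hence the four stated functions solve the fourth-order equation. They are independent because $\pp$ has at least two frequencies, all of them positive.
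\end{proof}

\subsection{The general solution}

\begin{thm}\label{thm:main}
Let $g$ be given by \eqref{eq:g}, with $n=2m+2\geq4$ and $r=2m$. The metric $\wh g=\sec^2\phi\cdot g$ satisfies \eqref{eq:hyp} if and only if there are sections $\beta_0,\alpha_+,\alpha_-$ of $H^*$ and complex functions $c_1,c_2$, all defined on $\M$, such that
\begin{align}
\beta&=\beta_0+\e^{2\i\phi}\alpha,\qquad\text{where }\alpha=\pp\,\alpha_++\ol\pp\,\alpha_-,\label{eq:beta}\\
f&=f_*+\operatorname{Re}(c_1\pp+c_2\dot\pp).\label{eq:f}
\end{align}
Here
\begin{align*}
f_*&=\frac{s}{rn}+\frac1r\,\delta(U-2\i\beta_0)-\frac12\,\beta_0\cdot\i\dot\beta+q,\qquad
U=\tfrac12(1+\e^{2\i\phi})(\dot\alpha-2\i\alpha),\\
q&=|\alpha|^2-\frac{\cos^2\phi}{r}\Big(\tfrac12|\dot\alpha|^2+n|\alpha|^2+2(\i\alpha)\cdot\dot\alpha\Big)-\tfrac12\sin\phi\cos\phi\;\alpha\cdot\dot\alpha .
\end{align*}
\end{thm}

\begin{proof}
The first condition in \eqref{eq:hyp} holds by Lemmata \ref{lem:J} and \ref{lem:sec}. It suffices to treat the other two on intervals where $\cos\phi\neq0$. Indeed, $\beta$ and $f$ are smooth, and two trigonometric polynomials that join smoothly at a point are equal.

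\emph{Step 1: the Cotton condition.} By \eqref{eq:yhat}, $\wh y=0$ is a complex-linear equation of order three for $\beta$. It has the solutions $1$, $\e^{2\i\phi}\pp$ and $\e^{2\i\phi}\ol\pp$, which are independent. So it is equivalent to \eqref{eq:beta}, which we now assume. Then $\G\alpha=0$, and
\begin{equation}\label{eq:E}
\wh\eta=(1-\i T)\beta_0,\qquad E=\e^{2\i\phi}(\dot\alpha+2\i\alpha),\qquad
\dot E=\e^{2\i\phi}\big((4\i-rT)\dot\alpha-(2r+8)\alpha\big).
\end{equation}
The quantities $X$ and $L$ in \eqref{eq:y2} become
\begin{align*}
X&=4\i n\beta_0+X',\qquad X'=\e^{2\i\phi}\big((r-2)\dot\alpha+(4(r+1)\i-2rT)\alpha\big),\\
L&=r\,\e^{2\i\phi}\big((5\i+T)\dot\alpha+(2\i rT-2r-8)\alpha\big).
\end{align*}

\emph{Step 2: the divergence terms.} Put $v=\dot\alpha-2\i\alpha$. By \eqref{eq:Gdot}, $\G v=-r\sec^2\phi\cdot\dot\alpha$. Using $\e^{2\i\phi}(1-\i T)^2=\sec^2\phi$, we find
\[ \G(\e^{2\i\phi}v)=\e^{2\i\phi}\big(\G v+4\i\dot v+(2\i rT-4)v\big)=-2X'+r\sec^2\phi\cdot\dot\alpha . \]
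Hence $\G U=-X'$, and so
\begin{equation}\label{eq:GU}
\G(U-2\i\beta_0)=-X.
\end{equation}

\emph{Step 3: the terms quadratic in $\alpha$.} Put
\[ q_0=|\alpha|^2,\qquad q_1=\alpha\cdot\dot\alpha,\qquad q_2=|\dot\alpha|^2,\qquad q_3=(\i\alpha)\cdot\dot\alpha. \]
By Step 1,
\begin{align*}
(\e^{2\i\phi}\alpha)\cdot L&=r\big(Tq_1-5q_3-(2r+8)q_0\big),\qquad |E|^2=q_2+4q_3+4q_0,\\
\tfrac12E\cdot\i\dot E&=-2q_2-(r+8)q_3-rTq_1-(2r+8)q_0 .
\end{align*}
Therefore
\begin{equation}\label{eq:quad}
(\e^{2\i\phi}\alpha)\cdot L+(r+1)|E|^2+\tfrac12E\cdot\i\dot E=(r-1)q_2-2nq_3-2n(r+1)q_0 .
\end{equation}
On the other hand, $\G\alpha=0$ gives
\[ \dot q_0=2q_1,\qquad \dot q_1=q_2-rTq_1-2nq_0,\qquad \dot q_2=-2rTq_2-4nq_1,\qquad \dot q_3=-rTq_3 . \]
Let $Z=\cos^2\phi\,(\frac12q_2+nq_0)+\frac r2\sin\phi\cos\phi\;q_1$. Then
\[ \dot Z=-\sin\phi\cos\phi\,(\tfrac n2q_2+n^2q_0)+\tfrac r2(1-n\sin^2\phi)q_1, \]
and we obtain
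\[ \G Z=(r+1)q_2+2nq_0,\qquad \G q_0=2q_2-2nq_0,\qquad \G(\cos^2\phi\;q_3)=nq_3 . \]
Since $rq=rq_0-Z-2\cos^2\phi\;q_3$, both sides of \eqref{eq:quad} equal $r\G q$.

\emph{Step 4: the terms that couple $\beta_0$ to $\alpha$.} Steps 2 and 3 turn \eqref{eq:y2} into
\begin{equation}\label{eq:y2b}
\wh y_2=\G\psi+\beta_0\cdot A_2,\qquad \psi:=f-f_*,\qquad A_2:=-\tfrac\i2\G E-\tfrac1rL .
\end{equation}
In the rest of this step we eliminate $\ddot E$ by means of
\begin{equation}\label{eq:Edd}
\ddot E=3\i\dot E-(3r+4)E-TV.
\end{equation}
This gives
\[ A_2=\tfrac n{2r}\big(\dot E+(r-4)\i E\big)-\tfrac T2\big(\i\dot E+(r+4)E\big). \]
Define $A_1$ by $2(r+1)A_1=(\partial_\phi-T)A_2-(1+\i T)(\i\dot E-rE)$. Explicitly,
\begin{multline*}
4(r+1)A_1=\tfrac1r\big((r^2-2r-2)\i\dot E-(2r^2+14r+8)E\big)\\
-T\big((2r+1)\dot E-(5r+4)\i E\big)+\i T^2V .
\end{multline*}
We claim that
\begin{equation}\label{eq:key}
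\big(\partial_\phi+(r-3)T\big)A_1+\tfrac32A_2=-\tfrac1r(1+\i T)V .
\end{equation}
To check this, use \eqref{eq:Edd} and its consequence
\[ \dot V=(2r+1)\i\dot E-(r-1)(3r+4)E-(r-1)TV. \]
Then $4(r+1)$ times the left side of \eqref{eq:key} is a polynomial in $T$. The coefficient of $T^3$ is $\i\big(2-(r-1)+(r-3)\big)V=0$. The coefficient of $T^2$ is
\[ -(2r+1)\dot E-(r-1)(3r+4)\i E-(r-2)\big((2r+1)\dot E-(5r+4)\i E\big)+(2r+1)V=0. \]
The coefficients of $T$ and of $1$ collect to $-\frac{4(r+1)}r\i V$ and $-\frac{4(r+1)}rV$. This proves \eqref{eq:key}.

\emph{Step 5: the Bach condition.} By \eqref{eq:E}, $\wh\eta\cdot Y=\beta_0\cdot(1+\i T)Y$ for every $Y$. So \eqref{eq:Bianchi} and \eqref{eq:y2b} give
\[ \wh y_1=\frac{(\partial_\phi-T)\G\psi}{2(r+1)}+\beta_0\cdot A_1 . \]
Substitute this and \eqref{eq:y2b} into \eqref{eq:Bach}. The terms paired with $\beta_0$ cancel by \eqref{eq:key}, and we are left with
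\[ \wh\Bach(k,k)=-\frac{\cos\phi}{2(r+1)}\,\K(\cos\phi\cdot\G\psi). \]
By Lemma \ref{lem:ker}, this vanishes if and only if \eqref{eq:f} holds.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\wh g$ be the metric of the scale. The first condition in \eqref{eq:hyp} is equivalent to $\Weyl(k,v,k,v)=0$ together with $\wh\Rho(k,k)=0$. By Lemmata \ref{lem:J} and \ref{lem:sec}, $n$ is even and Theorem \ref{thm:main} applies.

So $\beta$ is a trigonometric polynomial with even frequencies in $[2-n,0]\cup[4,n+2]$. The function $f$ is also a trigonometric polynomial with even frequencies. Only $Z$ could contribute a frequency greater than $2n$, because $q_3$ is a basic multiple of $\cos^r\phi$. The coefficient of $\e^{\i(2n+2)\phi}$ in $Z$ is proportional to $\frac14(n-\frac12n^2)+\frac18rn=0$. The perturbation is given by \eqref{eq:xi}.
\end{proof}

\begin{rem}\label{rem:contains}
For $n=4$, equation \eqref{eq:yhat} reads $\wh y=-(\partial_\phi-5\i+T)w$, and the Bach condition is conformally invariant. So \eqref{eq:TC} implies \eqref{eq:hyp} for $\sec^2\phi\cdot g$. The theorem of \cite{TC1} is the case $n=4$, $\alpha_+=0$ of Theorem \ref{thm:main}.

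For $n>4$, the formula $2rw=-V$ shows that the solutions with $\Weyl(k,v,k,\cdot)=0$ are those with $\alpha_+=\alpha_-=0$. In every dimension, an Einstein metric with $\Weyl(k,v,k,v)=0$ satisfies \eqref{eq:hyp}.
\end{rem}

\section{Dimension four}\label{sec:four}

Let $n=4$, so that $w=-\frac14(\ddot\beta+2\i\dot\beta)$.

\begin{proof}[Proof of Theorem B]
For arbitrary $\beta$ and $f$, formula \eqref{eq:divY} gives
\[ \Bach(k,k)=-\dot y_1-\tfrac32y_2-\dv y+\tfrac32E\cdot y+\Weyl(k,\ell,k,\ell)+2\eta\cdot w, \]
where $\Weyl(k,\ell,k,\ell)=\Riem(k,\ell,k,\ell)+2p$. The part of $p$ that depends on $f$ is $\frac16(\ddot f+4f)$. Lemmata \ref{lem:Riem} and \ref{lem:Cot} and formula \eqref{eq:div} therefore give
\begin{equation}\label{eq:B4}
-6\Bach(k,k)=(\partial_\phi^2+4)(\partial_\phi^2+16)f+\Sigma .
\end{equation}
Here $\Sigma$ is a sum of a constant multiple of $s$, of terms $\delta(z\,\partial_\phi^j\beta)$, and of terms $\partial_\phi^j\beta\cdot z\,\partial_\phi^l\beta$. The coefficients $z$ are universal complex constants.

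The hypothesis on $w$ says that
\[ \beta=\beta^{(-2)}\e^{-2\i\phi}+\beta^{(0)}+\beta^{(4)}\e^{4\i\phi}+\beta^{(6)}\e^{6\i\phi} \]
with basic coefficients. So $\Sigma$ is a real trigonometric polynomial of degree at most $8$. By \eqref{eq:B4}, it suffices to show that its coefficients $\Sigma_2$ and $\Sigma_4$ of $\e^{2\i\phi}$ and $\e^{4\i\phi}$ vanish.

Let $\langle X,Y\rangle$ be the Hermitian product with real part $X\cdot Y$, linear in $X$. Let $\delta'$ be the complex-linear operator with real part $\delta$. There are universal constants $z_1,\dots,z_5$ such that
\begin{align*}
\Sigma_2&=z_1\,\ol{\delta'\beta^{(-2)}}+z_2\langle\beta^{(0)},\beta^{(-2)}\rangle+z_3\langle\beta^{(6)},\beta^{(4)}\rangle,\\
\Sigma_4&=z_4\,\delta'\beta^{(4)}+z_5\langle\beta^{(4)},\beta^{(0)}\rangle .
\end{align*}
Now $\pp=4\e^{2\i\phi}+2\e^{4\i\phi}$, so the forms \eqref{eq:beta} are exactly those with $\beta^{(4)}=2\beta^{(6)}$. For each of them, Theorem \ref{thm:main} provides a periodic $f$ with $\Bach(k,k)=0$, and hence $\Sigma_2=\Sigma_4=0$. In this family $\beta^{(-2)}$, $\beta^{(0)}$ and $\beta^{(6)}$ are arbitrary sections, so the five monomials are linearly independent. Thus $z_1=\dots=z_5=0$.
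\end{proof}

By \eqref{eq:B4}, the equation $\Bach(k,k)=0$ can be solved for $f$ whatever $\beta$ is. So some hypothesis on $w$ is needed in Theorem B. The next example shows that our hypothesis is weaker than $w=0$ even among Bach-flat metrics.

\begin{exa}\label{exa:Bach}
Take a Lie group whose Lie algebra has a basis $k,\ell,e_1,e_2$, with $\ell$ central and
\[ [k,e_1]=2k-6e_2,\qquad [k,e_2]=6e_1,\qquad [e_2,e_1]=3k-2e_2+2\ell . \]
Let $g$ be the left-invariant metric whose non-zero products are $g(k,\ell)=g(e_1,e_1)=g(e_2,e_2)=1$. We check in Appendix \ref{app:exa} that $g$ is Bach-flat.

The map $\operatorname{ad}k$ preserves $k^\perp$ and is skew on $k^\perp/\langle k\rangle$. Also $\d\kappa(e_1,e_2)=2$ and $\d\kappa(\ell,\cdot)=0$. So $g$ is locally of the form \eqref{eq:g}, with $Je_1=e_2$. The form $E$ is left-invariant and $E(e_1)=-\lambda([k,e_1])=-2$. The brackets give $\Lie_kE=6\i E$. Hence
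\[ w=-2\i E\neq0,\qquad \Lie_kw=6\i w. \]
Thus Theorem B applies, although $k$ is a simple principal null direction. We do not claim that the metric itself is new; see \cite{CGGV} for related Bach-flat Lie groups.
\end{exa}

\section{The Fefferman--Graham obstruction tensor}\label{sec:obs}

\subsection{Preliminaries}
Let $n=2m+2\geq6$, and let $\Ob$ be the obstruction tensor. We use two published results.
\begin{enumerate}
\item[(O1)] \cite{GH} The tensor $\Ob$ is natural, symmetric, trace-free, divergence-free and conformally covariant. It vanishes for conformally Einstein metrics. Up to terms with fewer derivatives of the metric, it is a non-zero constant multiple of $\Delta^{m-1}\nabla^c\nabla^d\Weyl_{acbd}$.
\item[(O2)] \cite{Matsumoto} At a metric with $\Ric=\rho g$, the linearisation $\Ob'$ acts on trace-free, divergence-free symmetric tensors as a constant multiple of
\[ \prod_{j=0}^{m}\Big(\Delta_L-2\rho+\frac{2j(n-2j-1)}{n-1}\rho\Big), \]
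where $\Delta_L=\nabla^*\nabla+\cdots$ is the Lichnerowicz Laplacian. The factor with $j=1$ is $\Delta_L-4\rho/(n-1)$.
\end{enumerate}

Take $\M=S^{2m+1}$ with its standard CR structure, normalised so that $\kappa^2+h$ is the unit round metric. For a function $f=f(\phi)$ put
\[ g_f=2\kappa\odot\d\phi+f\kappa^2+h . \]
The metric $g_1=(\kappa+\d\phi)^2+h-\d\phi^2$ is the conformally flat Einstein cylinder. Since $E=0$, Appendix \ref{app:Riem} shows that $\Weyl(k,e_i,e_j,e_l)=\nabla_i\omega_{jl}$, and that this does not depend on $f$. So every $g_f$ satisfies $\Weyl(k,v_1,v_2,v_3)=0$ for $v_1,v_2,v_3\perp k$.

Define
\[ F=\Ob(k,k),\qquad N=2\Ob(k,\ell)-fF. \]
These are polynomials in $f$ and its derivatives, and by homogeneity their coefficients are constant.

\begin{lem}\label{lem:ODE}
For $f>0$, the metric $g_f$ is obstruction-flat if and only if $F=N=0$. Moreover $\dot N=\dot fF$, and there is a constant $c\neq0$ such that
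\[ F=cf^{m-1}f^{(n)}+F_0(f,\dots,f^{(n-1)}),\qquad N=cf^{m-1}\dot ff^{(n-1)}+N_0(f,\dots,f^{(n-2)}). \]
The polynomial $N_0$ vanishes to second order at the jet of the constant function $1$.
\end{lem}

\begin{proof}
A $\phi$-dependent rotation of the Hopf fibres takes $g_f$ to $-f^{-1}\d\phi^2+f\kappa^2+h$. This metric is invariant under $\mathrm U(m+1)$ and complex conjugation. So $\Ob$ is a trace-free combination of $\d\phi^2$, $\kappa^2$ and $h$, and it is determined by $\Ob(k,k)$ and $\Ob(k,\ell)$.

The vector field $\Ob^{ab}\kappa_b$ equals $F\ell+\Ob(k,\ell)k$ and has divergence $\frac12\dot N$. By (O1) this divergence is $\Ob^{ab}S_{ab}=\frac12\dot fF$.

We have $|\d\phi|^2=-f$. By Lemma \ref{lem:Riem}, the coefficient of $\ddot f$ in $\Weyl(k,\ell,k,\ell)$ is $-\frac{r-1}{2(r+1)}$. So (O1) gives the form of $F$, and $\dot N=\dot fF$ then gives the form of $N$. Both $F$ and $N$ vanish for $f=1$. Hence $\dot N$ vanishes to second order there, and so does $N$.
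\end{proof}

\subsection{A non-periodic linearised solution}
We now allow complex solutions of the polynomial equations $F=N=0$.

\begin{lem}\label{lem:lin}
For $0<\epsilon<1$, the function $1-\epsilon\e^{-2\i\phi}$ solves $F=N=0$. The linearisation of this system along it has a solution that is not $2\pi$-periodic.
\end{lem}

\begin{proof}
Consider the metrics $-a^2f^{-1}\d x^2+f\kappa^2+h$ with $f=f(x)$. The mixed components of their obstruction tensors are rational in $a^2$ and in the jet of $f$. For real $a$, they are obtained from those of $g_f$ by the substitution $\phi=ax$. The same is therefore true for $a=\i$.

Put $z=\e^{2x}=\e^{-2\i\phi}$, and rescale the metric by $z$. We see that $F=N=0$, written in the variable $z$, is the equation $\Ob=0$ for the Riemannian metric
\[ \bar g_f=\frac{\d z^2}{4zf}+zf\kappa^2+zh . \]
For $f=1-z$ and $z=\sin^2\varrho$, this is the Fubini--Study metric in polar coordinates. It is Einstein with $\rho=n+2$. Since the equations are autonomous in $\phi$, the first claim follows.

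Let $\mu=(n+2)/(n-1)$, so that $4\mu=4\rho/(n-1)$. As $n\geq6$, we have $1<\mu<2$. A function $u(z)$ on $0<z<1$ satisfies $\nabla^*\nabla u=4\mu u$ for the Fubini--Study metric if and only if
\begin{equation}\label{eq:hyper}
z(1-z)u''+\big(m+1-(m+2)z\big)u'+\mu u=0 .
\end{equation}
For such a function, let $\chi_0$ be the trace-free part of the Hessian and $\chi_-$ its anti-Hermitian part. On a K\"ahler--Einstein manifold, $\Delta_L$ commutes with the Hessian and with both projections. So $\chi_0$ and $\chi_-$ are eigentensors with eigenvalue $4\mu$.

The Hessian has divergence $(\rho-4\mu)\d u$. Its Hermitian part corresponds to a closed $(1,1)$-form, so the divergence of that part is half the differential of its trace, namely $-2\mu\,\d u$. Thus
\[ \nabla^a(\chi_0)_{ab}=\rho\,(1-\tfrac4n)\nabla_bu,\qquad \nabla^a(\chi_-)_{ab}=(\rho-2\mu)\nabla_bu . \]
Since $n\neq4$, there is a constant $C$ such that $\chi_--C\chi_0$ is divergence-free. By (O2), it lies in the kernel of $\Ob'$. So does $\chi_0$, by diffeomorphism invariance and conformal covariance. Hence $\Ob'\chi_-=0$. Explicitly,
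\[ \chi_-=2zfu''\Big(\frac{\d z^2}{4zf}-zf\kappa^2\Big). \]
This is the variation of $\bar g_f$ when $f$ varies by $-2zf^2u''$. By linearity and analytic continuation, $z(1-z)^2u''$ solves the linearised system along $z=\epsilon\e^{-2\i\phi}$, for every complex solution $u$ of \eqref{eq:hyper}.

The exponents of \eqref{eq:hyper} at $z=0$ are $0$ and $-m$, so the monodromy there is unipotent. A single-valued solution $\sum_{j\in\Z}u_jz^j$ satisfies
\[ (j+1)(j+m+1)u_{j+1}=\big(j(j+m+1)-\mu\big)u_j . \]
Since $\mu\notin\Z$, we get $u_j=0$ for $j<0$. So the single-valued solutions form a line, and none of the non-zero ones is a polynomial. The monodromy is therefore non-trivial, and some solution $u$ changes by a non-zero single-valued solution when $z$ goes twice round the origin. For this $u$, the function $z(1-z)^2u''$ is not $2\pi$-periodic in $\phi$.
\end{proof}

\subsection{Real solutions}

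\begin{proof}[Proof of Theorem C]
Fix a bounded open interval $I\supset[0,2\pi]$. Let
\[ (a_0,\dots,a_{n-1})=(f-1,\dot f,\dots,f^{(n-1)})|_{\phi=0}. \]
By Lemma \ref{lem:ODE}, all sufficiently small complex initial data define an analytic solution of $F=0$ on $I$. This solution depends holomorphically on the data, and $N$ is constant along it.

We parametrise data with $N=0$ by
\[ a_1=\tau,\qquad a_j=\tau x_j\quad(j=0,2,3,\dots,n-2),\qquad a_{n-1}=-\frac{N_0}{c(1+a_0)^{m-1}\tau}. \]
Since $N_0$ vanishes to second order, these data are holomorphic and $O(\tau)$ on a polydisc $|x_j|<2^n$, $|\tau|<\tau_0$. Where $\tau\neq0$, the parameters are coordinates on the smooth hypersurface $N=0$. For small $\epsilon$, this chart contains the data of $1-\epsilon\e^{-2\i\phi}$, which have $\tau=2\i\epsilon$ and $x_j=(-2\i)^{j-1}$.

Suppose that for all real parameters the $(n-1)$-jets of $f$ at $0$ and $2\pi$ agree. By the identity theorem, they then agree on the whole polydisc. Differentiate with respect to the parameters at $1-\epsilon\e^{-2\i\phi}$. It follows that every solution of the linearised system is $2\pi$-periodic, which contradicts Lemma \ref{lem:lin}. So there is a real-analytic $f>0$ on $I$ such that $g_f$ is obstruction-flat and the jets of $f$ at $0$ and $2\pi$ differ.

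Suppose that the preimage of an open subset of $\M$ were mapped conformally to a perturbed Fefferman space, with fibres going to fibres. The map would preserve the canonical generator $\pm k$, whose flow on the target has period $2\pi$. The translation $\phi\mapsto\phi+2\pi$ would then be conformal for $g_f$ wherever it is defined. It preserves $h$, so it would be an isometry. This gives $f(\phi+2\pi)=f(\phi)$ near $\phi=0$, a contradiction.
\end{proof}

\begin{rem}
The function $f$ is analytic and not $2\pi$-periodic, so it is not a trigonometric polynomial on any interval. The finite Fourier expansion of Theorem A therefore fails on every open subset. The examples can be taken arbitrarily close to the conformally flat metric $g_1$.
\end{rem}

\appendix

\section{Components of the Riemann tensor}\label{app:Riem}

We prove Lemma \ref{lem:Riem}. Put $\Lambda_{ij}=\nabla_i\lambda_j$. Then
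\begin{equation}\label{eq:Gauss}
\nabla_{e_i}e_j=D_{e_i}e_j-\omega_{ij}\ell-\Lambda_{ij}k,
\end{equation}
where $D_{e_i}e_j$ is horizontal. By Koszul's formula, the coefficients of $D$ are basic and independent of $\beta$ and $f$. The same therefore holds for $\nabla_i\omega_{jl}$.

Since $|\omega|^2$ is constant, $\omega_{jl}\nabla_i\omega_{jl}=0$. Contracting $\d\omega=0$ with $\omega$ then gives $\omega_{ij}\nabla_i\omega_{jl}=0$. Differentiating $J^2=-1$, we obtain $\nabla_i\omega_{ij}=0$. Hence $\omega_{ij}\nabla_iX_j=\dv(\i X)$, and \eqref{eq:g} gives $\omega_{ij}\Lambda_{ij}=b$.

Now insert $S=\kappa\odot(E+\frac12\dot f\kappa)$ and \eqref{eq:conn} into \eqref{eq:Rk}, and use $\omega(k,\cdot)=\omega(\ell,\cdot)=0$. This gives
\begin{align*}
\Riem(k,e_j,k,\ell)&=-\tfrac12(\dot E-\i E)_j,\\
\Riem(k,e_i,e_j,e_l)&=\nabla_i\omega_{jl}-\omega_{jl}E_i+\tfrac12\omega_{ij}E_l-\tfrac12\omega_{il}E_j,\\
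\Riem(k,\ell,k,\ell)&=-\big(\tfrac12\ddot f-\tfrac12|E|^2\big)-\tfrac14|E|^2,\\
\Riem(k,e_j,\ell,e_j)&=b-\tfrac12|E|^2+\big(\tfrac12\dv E+\tfrac14|E|^2\big),\\
\omega_{ij}\Riem(k,\ell,e_i,e_j)&=-r\dot f-\dv(\i E).
\end{align*}
The last component has no Schouten part. The two traces of the second line are
\[ \Riem(k,e_i,e_j,e_i)=-\tfrac32(\i E)_j,\qquad \omega_{jl}\Riem(k,e_i,e_j,e_l)=-(r+1)E_i. \]
Consequently
\[ r\eta=-\tfrac32\i E+\tfrac12(\dot E-\i E),\qquad w=-\tfrac12(\dot E-\i E)+\eta,\qquad t=-(r+1)E+2\i\eta. \]
Also $\Ric(k,\ell)=\Riem(k,e_j,\ell,e_j)-\Riem(k,\ell,k,\ell)$.

It remains to compute $\Ric(e_j,e_j)=\Riem(e_i,e_j,e_i,e_j)+2\Riem(k,e_j,\ell,e_j)$. We have
\[ \Riem(e_i,e_j,e_i,e_j)=g\big(\nabla_{e_i}\nabla_{e_j}e_j-\nabla_{e_j}\nabla_{e_i}e_j-\nabla_{[e_i,e_j]}e_j,\;e_i\big). \]
Work modulo basic functions that are independent of $\beta$ and $f$. Then $g(\nabla_\ell e_j,e_i)\equiv\Lambda_{ji}$. By \eqref{eq:Gauss}, the three terms contribute $0$, $-2b$ and $-4b$. So $s:=\Riem(e_i,e_j,e_i,e_j)+6b$ depends only on $\kappa$ and $h$. \qed

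\section{The Bach tensor of Example \ref{exa:Bach}}\label{app:exa}

Let $\mathfrak v$ be the span of $k,e_2,\ell$. We write endomorphisms of $\mathfrak v$ in this ordered basis, and denote adjoints with respect to $g$ by a star. For $X,Y\in\mathfrak v$, the Levi-Civita connection is
\[ \nabla_Xe_1=\Gamma X,\qquad \nabla_XY=-g(\Gamma X,Y)e_1,\qquad \nabla_{e_1}X=-\Omega X,\qquad \nabla_{e_1}e_1=0, \]
where
\[ \Gamma=\begin{pmatrix}1&\frac32&0\\-5&-2&\frac32\\0&1&1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}1&\frac32&0\\-1&0&-\frac32\\0&1&-1\end{pmatrix}. \]
The map equal to $-1$ on $\mathfrak v$ and fixing $e_1$ is an isometric automorphism. So $\Rho(e_1,\cdot)$ and $\Bach(e_1,\cdot)$ vanish on $\mathfrak v$.

On $\mathfrak v$, the form $\Riem(e_1,\cdot,e_1,\cdot)$ is represented by $-[\Gamma,\Omega]-\Gamma^2$, and the Ricci tensor by $-[\Gamma,\Omega]-(\Omega\Gamma-\Omega\Gamma^*)$. It follows that $\Rho=g+Q$ with $Q(e_1,\cdot)=0$, and that $\Weyl(e_1,\cdot,e_1,\cdot)=\mathcal E$, where
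\[ Q=\begin{pmatrix}-\frac32&-\frac32&\frac94\\1&3&-\frac32\\1&1&-\frac32\end{pmatrix},\qquad
\mathcal E=\begin{pmatrix}0&0&0\\-4&0&0\\0&-4&0\end{pmatrix}. \]
The Cotton tensor is determined by $\Cot(Y,e_1,X)=g(CX,Y)$, where
\[ C=[Q,\Omega]+Q\Gamma=\begin{pmatrix}6&0&0\\-16&-6&0\\-4&-4&0\end{pmatrix}. \]
Since $\tr\Gamma=\tr Q=0$, the two terms of the Bach tensor on $\mathfrak v$ are
\begin{align*}
[C,\Omega]-C\Gamma^*+\Gamma(C-C^*)&=\begin{pmatrix}6&9&0\\6&0&9\\8&6&6\end{pmatrix},\\
Q\mathcal E+\mathcal EQ-\tr(Q\mathcal E)\,\mathrm{Id}&=-\begin{pmatrix}6&9&0\\6&0&9\\8&6&6\end{pmatrix}.
\end{align*}
So $\Bach$ vanishes on $\mathfrak v$. It is trace-free, and hence $\Bach=0$. \qed

\end{document}
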